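\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\aF}{\overline{F}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the limiting absorption principle]
{A short proof of the limiting absorption principle on asymptotically
Minkowski spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

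\begin{document}

\begin{abstract}
We give a short proof of Taira's limiting absorption principle for the wave
operator on null non-trapping, asymptotically Minkowski spacetimes. The local
compactness of the resolvent, which is the main difficulty, is obtained from one
explicit symbol of order $-1$ with compact support in the base. No smoothing
estimate or radial estimate is used. We also deduce from a resolvent identity
that the anti-Feynman inverse of G\'erard and Wrochna is a boundary value of the
resolvent.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $d=n+1$. We write points of $\R^d$ as $x=(t,y)\in\R\times\R^n$
and denote by $g_0=-dt^2+dy^2$ the Minkowski metric. With
$\jap{x}=(1+|x|^2)^{1/2}$, let $S^l$ be the space of smooth functions on $\R^d$
such that $\pa^\alpha f=O(\jap{x}^{l-|\alpha|})$ for every $\alpha$.

\begin{defn}
We say that a Lorentzian metric $g$ on $\R^d$ is asymptotically Minkowski, with
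rate $\mu>0$, when the entries of its dual metric satisfy
$g^{jk}-g_0^{jk}\in S^{-\mu}$.
\end{defn}

Fix such a metric and a real potential $V\in S^{-\mu}$, and set
\[
P=-\Box_g+V=-\sum_{j,k}|g|^{-\frac12}\pa_j|g|^{\frac12}g^{jk}\pa_k+V,
\qquad |g|=|\det g|.
\]
Under Assumption \ref{nt} below, this operator is essentially self-adjoint on
$C_c^\infty(\R^d)$ in $L^2(\R^d;|g|^{1/2}dx)$, by Vasy \cite{V} and
Nakamura--Taira \cite{NT1}; see also \cite{NT2}. From now on $P$ stands for its
closure.

The boundary values of $(P-z)^{-1}$ on the negative axis are natural candidates
for the Feynman and anti-Feynman propagators of the Klein--Gordon equation.
Vasy \cite{V} obtained them from radial estimates, assuming non-trapping also at
the energy in question; see also \cite{DW}, and \cite{MV} for radiative
spacetimes. Taira \cite{T1} showed by Mourre theory that null non-trapping is
enough, and identified the limit with the inverse constructed by G\'erard and
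Wrochna \cite{GW1,GW2}. For small perturbations of $g_0$,
Mizutani \cite{Mi} gave a commutator proof that includes the zero energy. For
large perturbations the obstacle is that $P$ is not elliptic, so that decaying
error terms are not obviously $P$-compact.

This note gives simpler proofs of two results of \cite{T1}, under the same
hypotheses:
\begin{itemize}
\item the limiting absorption principle at non-zero energies;
\item the identification of the anti-Feynman inverse with a limit of the
resolvent.
\end{itemize}

\subsection{Main results}

Put $p(x,\xi)=\sum g^{jk}(x)\xi_j\xi_k$ and $p_0(\xi)=\sum g_0^{jk}\xi_j\xi_k$,
and let $P_0=p_0(D)=\pa_t^2-\Delta_y$. We denote the null cone by
\[
\Sigma=\{(x,\xi)\in\R^{2d}\mid \xi\neq0,\ p(x,\xi)=0\},
\]
and the integral curve of $H_p=\pa_\xi p\cdot\pa_x-\pa_xp\cdot\pa_\xi$ starting
at $\rho$ by $(X(\tau,\rho),\Xi(\tau,\rho))$.

\begin{ass}[Null non-trapping]\label{nt}
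If $\rho\in\Sigma$, then $|X(\tau,\rho)|\to\infty$ as $\tau\to\pm\infty$.
\end{ass}

As in \cite{T1}, it is understood here that these curves are defined for all
$\tau\in\R$. The main theorem is the following, where $\sigma_{pp}(P)$ is the set
of eigenvalues of $P$.

\begin{thm}[{\cite[Theorem 1.1]{T1}}]\label{lap}
Suppose that Assumption \ref{nt} holds. Let $s>1/2$, and let
$I\Subset\R\setminus\{0\}$ be an open interval. Then $I\cap\sigma_{pp}(P)$ is a
finite set. If $I'\Subset I\setminus\sigma_{pp}(P)$, the map
\[
z\mapsto\jap{x}^{-s}(P-z)^{-1}\jap{x}^{-s}\in B(L^2)
\]
is bounded and H\"older continuous on
$I'_\pm=\{z\mid\Re z\in I',\ \pm\Im z>0\}$. Consequently the norm limits
$\jap{x}^{-s}(P-\lambda\mp i0)^{-1}\jap{x}^{-s}$ exist for $\lambda\in I'$, and
the spectrum of $P$ in $I'$ is purely absolutely continuous.
\end{thm}

The second result needs the additional hypothesis of \cite{GW1,GW2}.

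\begin{ass}\label{tf}
The metric $g$ has a time function $\tilde t$ that agrees with $t$ outside a
compact set.
\end{ass}

The definition of the anti-Feynman inverse $(P+m^2)^{-1}_{\aF}$ is recalled in
Section \ref{secF}.

\begin{thm}[{\cite[Theorem 1.4]{T1}}]\label{fey}
Suppose that $\mu>1$ and that Assumptions \ref{nt} and \ref{tf} hold. Let $m>0$.

\noindent$(i)$ The number $-m^2$ is not an eigenvalue of $P$.

\noindent$(ii)$ For every $f\in\Sch(\R^d)$, we have
$(P+m^2)^{-1}_{\aF}f=(P+m^2-i0)^{-1}f$.
\end{thm}

\begin{rem}
The paper \cite{T1} also proves that $(P-z)^{-1}$ preserves $\Sch(\R^d)$ for
non-real $z$, and that it maps $L^2$ into a weighted $H^{1/2}$ space. We neither
use nor reprove these two facts.
\end{rem}

\subsection{Outline of the proof}

\noindent\textbf{Limiting absorption principle.}
We keep the scheme of \cite{T1}: Mourre theory with a conjugate operator of
order $-1$ in $\xi$, together with the compactness of
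$\jap{x}^{-\delta}(P-i)^{-1}$ for $\delta>0$.

In \cite{T1}, compactness comes from the gain of half a derivative. This
requires a global escape function of order $0$, glued from an interior and an
exterior piece on a conic neighborhood of $\Sigma$, as well as the sharp
G\aa rding inequality and an elliptic parametrix. We avoid proving any gain of
regularity. Given a cutoff $\chi(x)$, we write down a symbol $a$ of order $-1$,
compactly supported in $x$, such that
\[
|H_pa-\chi|\leq\e\quad\text{on }\Sigma.
\]
Since $\Op(a)$ is compact, the commutator $[P,i\Op(a)]$ contributes nothing along
a sequence tending weakly to $0$ in $D(P)$. The error is uniformly small, so it
does not matter where it is supported, and no exterior escape function is needed
to absorb it.

In the Mourre estimate, an algebraic identity replaces the functional calculus
for $P$ developed in \cite[Section 3.1]{T1}. The outside inputs are the basic
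symbol calculus, Mourre's abstract theorem, and the essential self-adjointness
that defines $P$. All three are inputs of \cite{T1} as well. The last is used
only through the fact that $\Sch$ is a core, which does not by itself give local
compactness: consider $\pa_t^2-\pa_y^2$ on the square torus.

Several ingredients are classical. Integrating a cutoff along the flow goes back
at least to \cite{DH}. The convexity of $|x|^2$ near infinity is used in
\cite{NT1,T1}. The vector field $\nabla p_0/|\nabla p_0|^2$ is the usual choice
of conjugate operator for a Fourier multiplier \cite[Section 7.6]{ABG}. Our
compactness argument was suggested by the principle that a finite invariant
defect measure cannot be carried by escaping rays (compare \cite{Ge,Bu}),
although no measure appears below. The new point is the symbol \eqref{defa} and
its use in Proposition \ref{cpt}.

\medskip
\noindent\textbf{Equivalence of the Feynman propagators.}
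The proof in \cite{T1} passes through a microlocal radiation condition and radial
estimates. We use instead the Lippmann--Schwinger argument of short-range
scattering theory \cite{Ag}. One identity, \eqref{LS}, yields both parts of
Theorem \ref{fey}.

\subsection{Notation}
We write $D=-i\pa$, $\Sch=\Sch(\R^d)$, $L^2=L^2(\R^d;dx)$ and
$L^{2,l}=\jap{x}^{-l}L^2$. The inner product $(\cdot,\cdot)$ of $L^2$ is linear
in the second argument, and $\|\cdot\|$ is its norm. The spectral projection of a
self-adjoint operator $H$ on a set $J$ is $1_J(H)$.

\section{Preliminaries}

Let $S^{k,l}$ be the class of symbols satisfying
$\pa_x^\alpha\pa_\xi^\beta a=O(\jap{\xi}^{k-|\beta|}\jap{x}^{l-|\alpha|})$ for all
$\alpha,\beta$. Let $\Op$ be the Weyl quantization, and put
$\Psi^{k,l}=\Op\,S^{k,l}$. We use the following facts
\cite[Sections 18.4--18.6]{Ho}. Real symbols give symmetric operators on $\Sch$.
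Elements of $\Psi^{0,0}$ are bounded on $L^2$, and elements of $\Psi^{k,l}$ are
compact if $k,l<0$. If $a\in S^{k,l}$ and $b\in S^{k',l'}$, then
\begin{align*}
\Op(a)\Op(b)-\Op(ab)&\in\Psi^{k+k'-1,\,l+l'-1},\\
[\Op(a),i\Op(b)]-\Op(H_ab)&\in\Psi^{k+k'-2,\,l+l'-2}.
\end{align*}

We also need Mourre's theorem \cite{Mo}, with the weights and the continuity
statement of \cite{PSS} and \cite[Theorem 2.2]{JMP}. The special case of bounded
commutators is enough.

\begin{thm}\label{mourre}
Let $H$ and $A$ be self-adjoint operators, and let $J$ be a bounded open
interval. Assume the following.

\noindent$(a)$ $D(A)\cap D(H)$ is a core for $H$, the group $e^{i\tau A}$
preserves $D(H)$, and $\sup_{|\tau|\leq1}\|He^{i\tau A}u\|<\infty$ for
$u\in D(H)$.

\noindent$(b)$ The form $[H,iA]$ on $D(A)\cap D(H)$ is given by a bounded
operator $B$, and the form $[B,iA]$ on $D(A)$ is bounded.

\noindent$(c)$ $1_J(H)B1_J(H)\geq c\,1_J(H)+K$ for some $c>0$ and some compact
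$K$.

Then $H$ has finitely many eigenvalues in $J$. If $s>1/2$ and $J'\subset J$ is a
compact interval containing no eigenvalue, then
$\jap{A}^{-s}(H-z)^{-1}\jap{A}^{-s}$ is bounded and H\"older continuous in norm
on $\{\Re z\in J',\ 0<\pm\Im z\leq1\}$.
\end{thm}

\section{Limiting absorption principle}

Assumption \ref{nt} is in force in this section. The factor $|g|^{1/4}$ is
bounded above and below and commutes with the weights. We may therefore replace
$P$ by the unitarily equivalent operator
\[
|g|^{\frac14}P|g|^{-\frac14}=\sum_{j,k}D_jg^{jk}D_k+W,\qquad
W\in S^{-\mu}\text{ real},
\]
on $L^2$, which we again call $P$. Then $\Sch$ is a core for $P$, and
\[
P-P_0\in\Psi^{2,-\mu},\qquad P-\Op(p)\in\Psi^{1,0}.
\]
We first derive the theorem from the next proposition, whose proof is in
Subsection \ref{seccpt}.

\begin{prop}\label{cpt}
For every $\delta>0$, the operator $\jap{x}^{-\delta}(P-i)^{-1}$ is compact on
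$L^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{lap}]
Fix $\lambda\in\R\setminus\{0\}$. Choose a real function
$\psi\in C_c^\infty(\{|\xi|^2<|\lambda|\})$ that equals $1$ near $0$, and put
\[
v=(1-\psi)\frac{\nabla p_0}{|\nabla p_0|^2},\qquad
A=\Op(x\cdot v(\xi))\in\Psi^{-1,1},\qquad
b=\frac{\psi}{p_0-\lambda}.
\]
Note that $|\nabla p_0|=2|\xi|$, and that $b\in C_c^\infty(\R^d)$ because
$|p_0(\xi)|\leq|\xi|^2$. We check the hypotheses of Theorem \ref{mourre}.

In the Fourier representation $A=i(v\cdot\nabla+\frac12\operatorname{div}v)$, so
$A$ generates the unitary group induced by the flow of the bounded vector field
$v$. This group preserves $\mathcal D=\{u\mid\hat u\in C_c^\infty\}$, which is
thus a core for $A$. Being dense in $\Sch$, it is also a core for $P$. The
operators $B=[P,iA]\in\Psi^{0,0}$ and $[B,iA]\in\Psi^{-2,0}$ are bounded. For
$u\in\mathcal D$, differentiating $e^{-i\tau A}Pe^{i\tau A}u$ gives
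\[
Pe^{i\tau A}u=e^{i\tau A}\Big(Pu+\int_0^\tau e^{-i\sigma A}Be^{i\sigma A}u\,
d\sigma\Big).
\]
Since $P$ is closed, this extends to $u\in D(P)$, which proves $(a)$.
Differentiating at $\tau=0$ in the sense of forms on $D(A)\cap D(P)$ identifies
the first commutator with $B$, and $(b)$ follows.

For $(c)$, we have $[P_0,iA]=1-\psi(D)=1-b(D)(P_0-\lambda)$. Hence
\[
B=1-b(D)(P-\lambda)+Z,\qquad Z=b(D)(P-P_0)+[P-P_0,iA]\in\Psi^{0,-\mu}.
\]
Let $J=(\lambda-\eta,\lambda+\eta)$, where $\eta\sup|b|\leq1/2$, and let
$E=1_J(P)$. Then $\|b(D)(P-\lambda)E\|\leq1/2$, and so
\[
EBE\geq\tfrac12E+\Re(EZE).
\]
The operator
$ZE=(Z\jap{x}^{\mu})\cdot\jap{x}^{-\mu}(P-i)^{-1}\cdot(P-i)E$ is compact by
Proposition \ref{cpt}. This proves $(c)$.

We may assume $s\leq1$. Since $A\jap{x}^{-1}$ is bounded, so is
$\jap{A}^s\jap{x}^{-s}$, by interpolation. The conclusions of Theorem
\ref{mourre} therefore hold on $J$ with the weight $\jap{x}^{-s}$. Finitely many
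such intervals cover $\overline I$, and for $|\Im z|\geq1$ the resolvent is
bounded and Lipschitz. This gives the finiteness of $I\cap\sigma_{pp}(P)$, the
uniform bound and the H\"older continuity. The limits exist by uniform
continuity, and absolute continuity follows from Stone's formula.
\end{proof}

\subsection{Local compactness}\label{seccpt}

Since $\pa_\xi p\neq0$ for $\xi\neq0$, the set $\Sigma$ is a smooth conic
hypersurface, and $H_p$ is tangent to it. The non-trapping condition enters
through the following lemma.

\begin{lem}\label{esc}
Let $0\leq\chi\in C_c^\infty(\R^d)$ and $\e>0$. There is a real function
$a\in C^\infty(\Sigma)$, homogeneous of degree $-1$ in $\xi$ and vanishing for
large $|x|$, such that $|H_pa-\chi|\leq\e$ on $\Sigma$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{cpt} from Lemma \ref{esc}]
The function $\jap{x}^{-\delta}$ is a uniform limit of real functions
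$\varphi\in C_c^\infty(\R^d)$, so it is enough to treat $\varphi(P-i)^{-1}$. Let
$\e>0$, and apply the lemma to $\chi=\varphi^2$. Extend $a$ from
$\Sigma\cap\{|\xi|=1\}$ to a real function in $C_c^\infty(\R^d\times S^{d-1})$,
then to $\{\xi\neq0\}$ by homogeneity, and cut it off smoothly in $|\xi|<1$.

Choose $r$ so that $a$ and $\chi$ vanish for $|x|\geq r$, and take
$\theta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ for $|x|\leq r$. For $M>0$, put
\[
e=M\theta(x)\jap{\xi}^{-4}p,\qquad q=3\e+H_pa-\chi+ep\in S^{0,0}.
\]
The compact set $\{|x|\leq r,\ |\xi|=1,\ H_pa-\chi\leq-2\e\}$ does not meet
$\Sigma$, so $p^2$ has a positive lower bound on it. By homogeneity, if $M$ is
large, then $q\geq\e$ outside $\{|x|\leq r,\ |\xi|\leq1\}$. Hence
$q-c^2\in C_c^\infty(\R^{2d})$ for some real $c\in S^{0,0}$.

The symbols $a$ and $e$ have orders $-1$ and $-2$ in $\xi$ and compact support in
$x$. Thus $\Op(a)$ and $\Op(e)$ are compact, and the calculus gives
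\[
\chi+\Op(c)^2=3\e+[P,i\Op(a)]+\Op(e)P+K
\]
with a compact operator $K\in\Psi^{-1,-1}$. As $\Op(c)^2\geq0$, we obtain
\begin{equation}\label{key}
\|\varphi u\|^2\leq3\e\|u\|^2+2\|Pu\|\,\|\Op(a)u\|
+\|u\|\big(\|\Op(e)Pu\|+\|Ku\|\big)
\end{equation}
for $u\in\Sch$, and then for $u\in D(P)$ because $\Sch$ is a core.

Now let $f_j\to0$ weakly with $\|f_j\|\leq1$, and set $u_j=(P-i)^{-1}f_j$. Both
$u_j$ and $Pu_j$ have norm at most $1$ and tend weakly to $0$. So \eqref{key}
gives $\limsup\|\varphi u_j\|^2\leq3\e$. Since $\e$ is arbitrary,
$\varphi u_j\to0$, and $\varphi(P-i)^{-1}$ is compact.
\end{proof}

\begin{proof}[Proof of Lemma \ref{esc}]
We have $H_p^2|x|^2=8|\xi|^2+O(\jap{x}^{-\mu}|\xi|^2)$. Fix $R$ so large that
this is positive for $|x|\geq R$, $\xi\neq0$, and that
$\supp\chi\subset\{|x|\leq R\}$. The set
\[
\Sigma_R=\{(x,\xi)\in\Sigma\mid|x|\leq R,\ |\xi|=1\}
\]
is compact. Take a real $F\in C_c^\infty((-1,1))$ with $F(0)=1$, and let $T>0$.
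For $\rho\in\Sigma$, writing $(X(\tau),\Xi(\tau))$ for its trajectory, define
\begin{align}
a(\rho)&=-\int_0^\infty\chi(X(\tau))\,
F\Big(\frac{\tau|\Xi(\tau)|}{T}\Big)d\tau,\label{defa}\\
\ell(\rho)&=\int_0^\infty\chi(X(\tau))\,|\Xi(\tau)|\,d\tau.\nonumber
\end{align}

\emph{Smoothness and homogeneity.}
By Assumption \ref{nt}, there is $\tau_0>0$ at which $|X|>R$ and
$\frac{d}{d\tau}|X|^2>0$. These two inequalities persist for initial points near
$\rho$, and by convexity they force $|X(\tau)|>R$ for all $\tau\geq\tau_0$. So,
locally in $\rho$, both integrals run over a fixed bounded interval, and
$a,\ell\in C^\infty(\Sigma)$. For $k>0$, the trajectory starting at $(x,k\xi)$ is
$(X(k\tau),k\Xi(k\tau))$. Hence $a$ and $\ell$ are homogeneous of degrees $-1$
and $0$.

\emph{Support.}
If $a(x,\xi)\neq0$, there is $\tau\geq0$ with $|X(\tau)|\leq R$ and
$\tau|\Xi(\tau)|\leq T$. Put $\rho'=(X(\tau),\Xi(\tau)/|\Xi(\tau)|)\in\Sigma_R$.
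By scaling, $x=X(-\tau|\Xi(\tau)|,\rho')$. Thus $x$ lies in the compact set
$X([-T,0]\times\Sigma_R)$.

\emph{Derivative.}
The value of $a$ at $(X(\sigma),\Xi(\sigma))$ is
\[
-\int_\sigma^\infty\chi(X(\tau))\,
F\Big(\frac{(\tau-\sigma)|\Xi(\tau)|}{T}\Big)d\tau.
\]
Differentiating at $\sigma=0$, we find
\[
H_pa-\chi=\frac1T\int_0^\infty\chi(X(\tau))\,|\Xi(\tau)|\,
F'\Big(\frac{\tau|\Xi(\tau)|}{T}\Big)d\tau,
\]
and therefore $|H_pa-\chi|\leq T^{-1}\sup|F'|\cdot\ell$. Finally, $\ell$ is
bounded. Indeed, if $\ell(\rho)\neq0$, we can move $\rho$ forward until its
trajectory first meets $\{|x|\leq R\}$ and then normalize $|\xi|=1$, without
changing $\ell$. So $\ell\leq\max_{\Sigma_R}\ell$. As $\ell$ does not depend on
$T$, it remains to take $T$ large.
\end{proof}

This completes the proof of Theorem \ref{lap}.

\section{The Feynman propagator of G\'erard and Wrochna}\label{secF}

Here we work under the hypotheses of Theorem \ref{fey} and return to the original
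operator $P$ on $L^2(\R^d;|g|^{1/2}dx)$, whose norm is equivalent to that of
$L^2$. Put
\[
L=P+m^2,\qquad\omega=(m^2-\Delta_y)^{1/2},\qquad L_0=P_0+m^2=\pa_t^2+\omega^2.
\]

\subsection{Review of the construction}

After a translation in time, there is a diffeomorphism $\kappa$ of $\R^d$ with
$\tilde t\circ\kappa=t$ and $\kappa^*g=-N^2dt^2+h_t$. Fix
$\gamma\in(\frac12,\frac12+\mu)$, and write $H^k_y=H^k(\R^n)$ and
$\mathcal E^k=H_y^{k+1}\oplus H_y^k$. Define
\begin{align*}
\mathcal Y^k&=\{f\mid\kappa^*f\in\jap{t}^{-\gamma}L^2(\R;H_y^k)\},\\
\mathcal X^k&=\{u\mid\kappa^*u\in C(\R;H_y^{k+1})\cap C^1(\R;H_y^k),\
Lu\in\mathcal Y^k\}.
\end{align*}
For large $|t|$, let $\rho_tu=(u,-i\pa_\nu u)$ be the Cauchy data on
$\{t\}\times\R^n$, where $\nu$ is the future unit normal. The space
$\mathcal X^k_{\aF}$ consists of those $u\in\mathcal X^k$ for which
\[
c^\pm\rho_tu\to0\ \text{ in }\mathcal E^k\ \text{ as }t\to\pm\infty,\qquad
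c^\pm=\frac12\begin{pmatrix}1&\pm\omega^{-1}\\ \pm\omega&1\end{pmatrix}.
\]
This agrees with the definition by scattering data in \cite{GW1,T1}, because the
free evolution is uniformly bounded and commutes with $c^\pm$. We take three
facts from the construction.
\begin{itemize}
\item[(G1)] All derivatives of positive order of $\kappa^{\pm1}$ are bounded. The
function $N$ and the metrics $h_t$ are uniformly positive and bounded together
with all derivatives \cite[Lemma 4.4]{GW1}.
\item[(G2)] The Cauchy evolution of $\kappa^*L$ is bounded on each
$\mathcal E^k$, uniformly in time (\cite{GW1}; see also \cite[Section 2.3]{GW2}).
\item[(G3)] The map $L:\mathcal X^k_{\aF}\to\mathcal Y^k$ is bijective for every
$k$. This is \cite[Theorem 1.1]{GW2} after complex conjugation.
\end{itemize}
The inverse in (G3) is, by definition, $L^{-1}_{\aF}=(P+m^2)^{-1}_{\aF}$.

\begin{lem}\label{out}
Let $f\in\Sch$ and $u=L^{-1}_{\aF}f$. Then $\pa^\alpha u\in L^{2,-s}$ for all
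$\alpha$ and all $s>1/2$, and $(D_t\pm\omega)u(t)\to0$ in $L^2_y$ as
$t\to\pm\infty$.
\end{lem}

\begin{proof}
By (G1), $f$ belongs to every $\mathcal Y^k$, so $u$ belongs to every
$\mathcal X^k_{\aF}$ by (G3). By (G2) and Duhamel's formula, the Cauchy data of
$\kappa^*u$ are bounded in every $\mathcal E^k$. Using the equation for higher
time derivatives, we see that all derivatives of $\kappa^*u$ lie in
$L^\infty(\R;L^2_y)\subset L^{2,-s}$. The first claim now follows from (G1).

For large $|t|$, the map $\kappa$ preserves $\{t\}\times\R^n$, so $\nabla_xu(t)$
is bounded in $L^2_y$. Moreover, $\pa_\nu-\pa_t$ has coefficients of size
$O(|t|^{-\mu})$. The second component of $2c^\pm\rho_tu$ is therefore
$(D_t\pm\omega)u(t)+O(|t|^{-\mu})$ in $L^2_y$, which proves the second claim.
\end{proof}

\subsection{Absence of eigenvalues and equality of the propagators}

\begin{proof}[Proof of Theorem \ref{fey}]
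Let $f\in\Sch$, $u=L^{-1}_{\aF}f$ and $s=\mu/2>1/2$. The differential operator
$Q=P-P_0$ has coefficients in $S^{-2s}$. By Lemma \ref{out}, all derivatives of
$w=L_0u=f-Qu$ lie in $L^{2,s}\subset L^1(\R;L^2_y)$. Integrating
$(D_t\mp\omega)(D_t\pm\omega)u=-w$ from $t=\pm\infty$, with the boundary
conditions of Lemma \ref{out}, we get
\[
(D_t\pm\omega)u(t)=-i\int_{\pm\infty}^te^{\pm i(t-t')\omega}w(t')\,dt'.
\]
Subtracting these two identities shows that $u$ is the case $\e=0$ of
\[
u_\e(t)=\frac i2\int_\R\omega_\e^{-1}e^{-i|t-t'|\omega_\e}w(t')\,dt',\qquad
\omega_\e=(\omega^2-i\e)^{1/2},\quad\Re\omega_\e>0.
\]
For $\e>0$, this is the familiar formula for $(L_0-i\e)^{-1}w$; see for instance
\cite{T2}. Since $w\in H^2(\R^d)$, we have $u_\e\in H^2(\R^d)\subset D(P)$.

The operators $\omega_\e^{-1}e^{-i|t|\omega_\e}$ have norm at most $1/m$ on
$L^2_y$ and converge strongly as $\e\to0$. Derivatives can be put on $w$, so
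dominated convergence gives $\pa^\alpha u_\e\to\pa^\alpha u$ in $L^{2,-s}$ for
every $\alpha$. Consequently
\begin{equation}\label{LS}
f_\e:=(L-i\e)u_\e=w+Qu_\e=f+Q(u_\e-u)\longrightarrow f\quad\text{in }L^{2,s}.
\end{equation}

$(i)$ Suppose that $\phi\in D(P)$ and $L\phi=0$. In the inner product
$(\cdot,\cdot)_g$ of $L^2(\R^d;|g|^{1/2}dx)$, we have
$(\phi,f_\e)_g=-i(\phi,\e u_\e)_g$. Since $L_0$ has trivial kernel in $L^2$, the
spectral theorem gives $\e u_\e=\e(L_0-i\e)^{-1}w\to0$ in $L^2$. Hence
$(\phi,f)_g=0$ for every $f\in\Sch$, and $\phi=0$.

$(ii)$ By $(i)$ and Theorem \ref{lap}, the operators $(L-i\e)^{-1}$ converge to
$(L-i0)^{-1}$ in $B(L^{2,s},L^{2,-s})$. Letting $\e\to0$ in
$u_\e=(L-i\e)^{-1}f_\e$ and using \eqref{LS}, we conclude that
$u=(L-i0)^{-1}f$.
\end{proof}

\end{document}
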